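# Balanced and Unbalanced Growth in the Aldous–Huang Spatial Model of City Formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Competition for territory shapes the growth of cities, but even simple spatial models of it are difficult to analyze. In the model of Aldous and Huang, a city of population $N$ has influence proportional to $N^\alpha R^{-\beta}$ at distance $R$, and each immigrant either joins the most influential city or founds a new one. They predicted a transition between balanced and unbalanced growth at $\beta=2\alpha$. In this paper, we prove that this transition occurs. For $\beta>2\alpha$ and $\alpha<1$, the number of cities at time $t$ is almost surely of order $t^{(1-\alpha)/(1-\alpha+\beta/2)}$, and most cities have comparable populations. For $\beta<2\alpha$, finitely many cities grow linearly with convergent population shares, and all others stay bounded. This result corrects two of the predicted exponents. For $\alpha=1$, where no precise rate had been predicted, the number of cities is of order $(\log t)^{\min\{1,2/\beta\}}$.

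## I. Introduction

### A. Background and Related Work

A growing city attracts people from a growing territory, and it takes this territory from its neighbors. Aldous and Huang [1] proposed a model of this feedback in which the territories are the cells of a multiplicatively weighted Voronoi tessellation [3]. The weights change as the cities grow, and new cities appear mostly where the existing ones have little influence. The model is a spatial analog of the Chinese restaurant process [4].

Using a non-rigorous self-consistency calculation, [1] predicted two regimes. For $\beta>2\alpha$, growth should be *balanced*: most cities have comparable sizes, a typical location belongs to a nearby city, and new cities catch up with old ones. The predicted exponents were supported by simulations. For $\beta<2\alpha$, growth should be *unbalanced*, with a few cities holding most of the population. For $\alpha=1$, [1] expected the number of cities to be some power of $\log t$ but left the power undetermined. It also asked whether the ranked population shares converge to a positive sequence, as in the Chinese restaurant process. The problem is on Aldous's list of open problems, with notes on partial results from an uncompleted proof attempt in 2007 [2]. We know of no later solution.

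Rigorous results exist for related models. For superlinear preferential attachment, [5] showed that one vertex dominates while all but finitely many vertices have uniformly bounded degree. That model has no geometry. Phase transitions in geometric preferential attachment were established in [6], where a new vertex arrives at every step. In the present model, the founding rate depends on the tessellation, and the growth of a city can be slowed by an arbitrary cluster of competitors. These two features are the main obstacles.

### B. Contributions

Our results are the following.

- For $\beta>2\alpha$, we prove the balanced growth scenario with all the exponents predicted in [1]. The number of cities is determined up to deterministic constant factors (Theorem 1).
- For $\beta<2\alpha$, we prove the unbalanced growth scenario, including convergence of the population shares and an asymptotic formula for the number of cities (Theorem 2).
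- For $\beta=2\alpha$, we find the growth exponent of the number of cities (Theorem 3).
- For $\alpha=1$, we find the order of the number of cities for every $\beta$. We also answer the question on ranked shares for every $\beta\ne2$ (Corollary 1).

Section II defines the model. Section III sets out the steps of the analysis, and Section IV derives the central estimate. Section V contains the main results, which Section VI compares with the predictions. Section VII concludes, and the longer proofs are in the appendices.

## II. System Model and Notations

Fix $c_0>0$, $0<\alpha\le1$, and $\beta>0$, and let $Q=[0,1]^2$. At time $t=1,2,\dots$ there are $M(t)$ cities, numbered in order of founding. City $i$ has position $x_i\in Q$ and population $N_i(t)$, and $\sum_iN_i(t)=t$. Put

$$\gamma=\alpha/\beta,\qquad p=2\gamma,\qquad \kappa=\max\{\beta/2-\alpha,\,0\},$$

so that $\beta>2\alpha$ is equivalent to $p<1$. The weighted distance and the influence at $y\in Q$ are

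$$\rho(y,t)=\min_{i\le M(t)}\frac{\|y-x_i\|}{N_i(t)^\gamma},\qquad I(y,t)=c_0\,\rho(y,t)^{-\beta}.$$

The *sphere of influence* $S_i(t)$ is the set of $y\in Q$ at which city $i$ attains the minimum. We say that city $i$ *governs* these points. Ties occur on circles or lines and have zero area.

At time 1 there is one city, of population 1, at a uniform position. Immigrant $t+1$ arrives at an independent uniform point $y\in Q$. With probability $q(y,t)=1/(1+I(y,t))$, the immigrant founds a city of population 1 at $y$. Otherwise, the immigrant joins the city governing $y$. Let $\mathcal F_t$ be the history up to time $t$.

Table I lists the remaining notation. Here $|U|$ is the area of $U$, and $\mathcal B(x,R)$ is a closed disc.

**Table I: Notation**

| Symbol | Meaning |
|---|---|
| $D(y,t)$ | Distance from $y$ to the nearest city |
| $\Delta(y,t)$, $N(y,t)$ | Distance to, and population of, the city governing $y$ |
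| $f(t)$, $F(t)$ | Founding probability $\int_Qq(y,t)\,dy$, and $\sum_{s<t}f(s)$ |
| $a_i(t)$ | Probability $\int_{S_i(t)}(1-q(y,t))\,dy$ of joining city $i$ |
| $e_i(t)$ | $a_i(t)N_i(t)^{-p}$ (both $a_i$ and $e_i$ are zero before city $i$ exists) |
| $W(t)$, $N_{\max}(t)$ | $\sum_iN_i(t)^p$ and $\max_iN_i(t)$ |
| $H(t)$, $m(t)$ | $\sum_{s=1}^ts^{-\alpha}$ and $H(t)^{1/(1+\kappa)}$ |

The letters $c,C$ denote positive constants depending only on $c_0,\alpha,\beta$, and $K$ denotes a finite random constant. Their values may change between occurrences. Statements about the process hold almost surely, and "for large $t$" means from some random time on.

The functions $\rho$, $D$, $q$, and $f$ are nonincreasing in $t$. Since $\rho\le D\le\sqrt2$, we have

$$c\rho^\beta\le q\le C\rho^\beta,\qquad 1-q\ge c. \tag{1}$$

We say that $\varphi(y,t)$ is *typically of order* $w(t)$ if, almost surely,

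$$\lim_{L\to\infty}\ \limsup_{t\to\infty}\ \big|\{y\in Q:\ \varphi(y,t)/w(t)\notin[1/L,L]\}\big|=0 .$$

## III. Methodology of Analysis of City Growth

The analysis has four steps.

- **Step 1:** Bounding the founding rate from below by the area of a union of discs.
- **Step 2:** Separating the cities founded far from existing cities from those founded close to one.
- **Step 3:** Bounding the weighted distance at a point by the growth rates of nearby cities.
- **Step 4:** Showing that the largest city has linear size when $\beta<2\alpha$.

We repeatedly use the following standard estimate.

**Proposition 1.** *Let $\chi_s\in[0,1]$ be $\mathcal F_{s+1}$-measurable. Put $T_t=\sum_{s<t}\chi_s$ and $\hat T_t=\sum_{s<t}\mathbb E[\chi_s\mid\mathcal F_s]$. For every $x>0$,*

$$\mathbb P(\exists t:\ T_t>2\hat T_t+x)\le e^{-x},\qquad \mathbb P(\exists t:\ \hat T_t>2T_t+2x)\le e^{-x}.$$

*Proof:* On $[0,1]$ we have $e^\chi\le1+2\chi$ and $e^{-\chi}\le1-\chi/2$. Hence $\exp(T_t-2\hat T_t)$ and $\exp(\hat T_t/2-T_t)$ are supermartingales starting from 1. Apply the maximal inequality. ∎

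We also use Lévy's extension of the Borel–Cantelli lemmas [7, §12.15]. If the $\chi_s$ are indicators, then $T_\infty<\infty$ on $\{\hat T_\infty<\infty\}$, and $T_t/\hat T_t\to1$ on $\{\hat T_\infty=\infty\}$.

### A. Step 1 of Analysis

The set $\{y:\rho(y,t)\le R\}$ is the part of $Q$ covered by the discs $\mathcal B(x_i,RN_i(t)^\gamma)$. Therefore,

$$|\{y:\rho(y,t)\le R\}|\le\pi R^2W(t). \tag{2}$$

Moreover,

$$W\le M^{1-p}t^p\quad(p\le1),\qquad W\le tN_{\max}^{p-1}\le t^p\quad(p\ge1). \tag{3}$$

These bounds give the elementary half of the heuristic in [1].

**Proposition 2.** *For every measurable $U\subset Q$,*

$$\int_Uq(y,t)\,dy\ge c\,|U|^{1+\beta/2}\,t^{-\alpha}M(t)^{-\kappa}. \tag{4}$$

*Furthermore, $M(t)/F(t)\to1$, and $M(t)\ge c\,m(t)$ for large $t$.*

*Proof:* By (2), $\rho^2>|U|/(2\pi W)$ on at least half of $U$. By (3), $W^{\beta/2}\le t^\alpha M^\kappa$. Together with (1), this gives (4).

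Taking $U=Q$ gives $F(t)\ge cH(t)M(t)^{-\kappa}$ for $t\ge2$. If $F$ were bounded, then $M$ would be bounded by Lévy's theorem, contradicting this inequality. Thus $M/F\to1$, and $M^{1+\kappa}\ge cH$ for large $t$. ∎

### B. Step 2 of Analysis

Let $\ell\in\{1/2,1/4,\dots\}$ be a dyadic length. A city is *$\ell$-crowded* if it was founded within distance $\ell$ of an existing city, and *$\ell$-remote* otherwise. Let $M_\ell(t)$ be the number of $\ell$-crowded cities at time $t$. The conditional probabilities of founding a remote and a crowded city are

$$g_\ell(s)=\int_{D(y,s)>\ell}q(y,s)\,dy,\qquad h_\ell(s)=\int_{D(y,s)\le\ell}q(y,s)\,dy .$$

Remote cities are more than $\ell$ apart, so there are never more than $C\ell^{-2}$ of them. Apply Proposition 1 with $x=\log(1/\ell)$, and then the Borel–Cantelli lemma over $\ell$. For all sufficiently small dyadic $\ell$ and all $t$, we obtain

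$$\sum_{s\ge1}g_\ell(s)\le C\ell^{-2},\qquad M_\ell(t)\le2\sum_{s<t}h_\ell(s)+\log(1/\ell), \tag{5}$$

and hence

$$M(t)\le C\ell^{-2}+2\sum_{s<t}h_\ell(s). \tag{6}$$

Since $\rho\le D$, we have $h_\ell\le C\ell^\beta$. Take $\ell$ of order $t^{-1/(2+\beta)}$ in (6), and use $f(t)\le F(t)/(t-1)$. This gives the preliminary bounds

$$M(t)\le Ct^{2/(2+\beta)},\qquad f(t)\le Ct^{-\beta/(2+\beta)}\qquad\text{for large }t. \tag{7}$$

**Proposition 3.** *If $M(t)\le Km(t)$ for large $t$, then $D(y,t)$ is typically of order $m(t)^{-1/2}$.*

*Proof:* The set $\{D\le m^{-1/2}/L\}$ has area at most $\pi K/L^2$.

For the other direction, take a dyadic $\ell\in(\tfrac12Lm^{-1/2},Lm^{-1/2}]$ and put $U=\{y:D(y,t)>\ell\}$. For all $s\le t$, we have $D(\cdot,s)>\ell$ on $U$. By (4) and (5),

$$C\ell^{-2}\ge\sum_{s\le t}g_\ell(s)\ge c\,|U|^{1+\beta/2}H(t)M(t)^{-\kappa}.$$

Since $H=m^{1+\kappa}$, this gives $|U|^{1+\beta/2}\le K/L^2$. ∎

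### C. Step 3 of Analysis

An individual city may grow slowly because competitors surround it. The next inequality is deterministic and holds however the cities are clustered.

**Proposition 4.** *For every $y\in Q$ and every $t$,*

$$\rho(y,t)^2\le C\sum_{i:\ \|x_i-y\|\le4D(y,t)}e_i(t). \tag{8}$$

*Proof:* See Appendix A. ∎

The quantity $e_i(t)$ is the conditional mean increment of $\sum_{k=1}^{N_i(t)-1}k^{-p}$. To control the fluctuations, define

$$J_i(t)=\Big(\sum_{s<t}e_i(s)-2\sum_{k=1}^{N_i(t)-1}k^{-p}\Big)_+ .$$

**Proposition 5.** *For large $t$, $\ \sum_{i\le M(t)}J_i(t)\le2M(t)$.*

*Proof:* For an integer $j$ and a set $\mathcal J\subset\{1,\dots,j\}$, let

$$\chi_s=\sum_{i\in\mathcal J}N_i(s)^{-p}\,\mathbf 1\{\text{immigrant }s+1\text{ joins city }i\}\in[0,1].$$

Apply the second inequality of Proposition 1 with $x=j$. The probability that it fails for some $\mathcal J$ is at most $2^je^{-j}$, which is summable. Since $M(t)\to\infty$, for large $t$ we may take $j=M(t)$ and $\mathcal J=\{i\le j:J_i(t)>0\}$. ∎

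### D. Step 4 of Analysis

For the unbalanced regime, we use the potential

$$Y_t=\exp\Big(\gamma^{-1}\int_Q\log\rho(y,t)\,dy\Big).$$

Potentials of this type, whose derivatives are the cell areas, are familiar from the study of power diagrams [8].

**Proposition 6.** *If $\beta<2\alpha$, then $N_{\max}(t)\ge t/K$ for all $t$. Consequently, for all $t$, $y$, and $i$,*

$$\rho(y,t)\le Kt^{-\gamma},\qquad f(t)\le Kt^{-\alpha},\qquad a_i(t)\le|S_i(t)|\le K\big(N_i(t)/t\big)^p. \tag{9}$$

*Proof:* Suppose that immigrant $t+1$ joins city $i$. Then $\rho$ is multiplied by $(N_i/(N_i+1))^\gamma$ on $S_i(t)$, and it increases nowhere. By Bernoulli's inequality,

$$\frac{Y_{t+1}}{Y_t}\le\Big(1-\frac1{N_i+1}\Big)^{|S_i(t)|}\le1-\frac{a_i}{N_i+1}.$$

Founding a city does not increase $Y_t$. The Cauchy–Schwarz inequality therefore gives

$$\frac{\mathbb E[Y_{t+1}\mid\mathcal F_t]}{Y_t}\le1-\sum_i\frac{a_i^2}{N_i+1}\le1-\omega_t,\qquad \omega_t=\frac{(1-f(t))^2}{t+M(t)}\le\frac12 .$$

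Thus $Y_t/\prod_{s<t}(1-\omega_s)$ is a nonnegative supermartingale, and it is almost surely bounded. We have $0\le1/s-\omega_s\le(2f(s)+M(s)/s)/s$, which is summable by (7). Hence $Y_t\le K/t$.

By (2), if $y$ is uniform on $Q$, then $\pi W\rho(y,t)^2$ stochastically dominates a uniform variable on $[0,1]$. The mean of its logarithm is therefore at least $-1$, so $Y_t^p\ge1/(e\pi W)$. It follows that $W\ge t^p/K$. Since $p>1$, (3) gives $N_{\max}\ge t/K$.

Finally, $\rho\le\sqrt2\,N_{\max}^{-\gamma}$ on $Q$, and $S_i(t)\subset\mathcal B(x_i,N_i^\gamma\sup_y\rho)$. These facts and (1) give (9). ∎

## IV. Third Step of the Analysis: Number of Crowded Cities

We now use (8) to bound $h_\ell$. There are two cases.

### A. Case I: $\beta>2\alpha$

**Proposition 7.** *There is a random time $t_0$ such that, for all $t\ge t_0$, $1\le s<t$, and $\ell>0$,*

$$\int_{D(y,s)\le\ell}\rho(y,t)^\beta\,dy\le C\ell^\beta\Big(\frac{M(t)}{t-s}\Big)^\alpha. \tag{10}$$

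*Proof:* Let $t_0$ be the time from which Proposition 5 holds. Define

$$Z(y)=\sum_{i\le M(t):\ \|x_i-y\|\le4\ell}\big(1+J_i(t)\big),\qquad\text{so that}\qquad\int_QZ(y)\,dy\le C\ell^2M(t).$$

Since $p<1$, the definition of $J_i$ gives

$$\sum_{u<t}e_i(u)\le CN_i(t)^{1-p}+J_i(t)\le C\big(1+J_i(t)\big)N_i(t)^{1-p}. \tag{11}$$

Fix $y$ with $D(y,s)\le\ell$ and $\rho=\rho(y,t)>0$. Every city within distance $4\ell$ of $y$ satisfies $N_i(t)\le(4\ell/\rho)^{1/\gamma}$. Sum (8) over the times $s,\dots,t-1$, using the monotonicity of $\rho$ and $D$. With (11), we obtain

$$(t-s)\rho^2\le CZ(y)\,(\ell/\rho)^{(1-p)/\gamma}.$$

Now $2+(1-p)/\gamma=1/\gamma$. Rearranging and raising to the power $\alpha$ gives

$$\rho^\beta\le C\ell^{\beta-2\alpha}\big(Z(y)/(t-s)\big)^\alpha .$$

Since $\alpha\le1$ and $|Q|=1$, Jensen's inequality gives $\int_QZ^\alpha\le C(\ell^2M(t))^\alpha$. This proves (10). ∎

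The bound (10) is useful only after nearby cities have had time to grow. The next result shows that few cities are founded during this delay.

**Proposition 8.** *Let $0<\eta\le1/2$ and $t_1=\max\{t_0,4/\eta\}$. For all sufficiently small dyadic $\ell$ and all $t$,*

$$M_\ell(t)\le C\eta\,\ell^{-2}+C\eta^{-\alpha}\ell^\beta M(t)^\alpha H(t)+2t_1+\log(1/\ell). \tag{12}$$

*Proof:* Let $\sigma(y)$ be the first time at which $D(y,\cdot)\le\ell$. For $u\ge t_1$, apply (10) at time $u$ with $s=\lfloor(1-\eta)u\rfloor$. This gives

$$h_\ell(u)\le C\ell^\beta\Big(\frac{M(u)}{\eta u}\Big)^\alpha+\int_Q\mathbf 1\{(1-\eta)u<\sigma(y)\le u\}\,q(y,u)\,dy. \tag{13}$$

Fix $y$, and suppose that the indicator equals 1 for some $u\ge t_1$. Then $\sigma=\sigma(y)>2/\eta\ge4$. Every such $u$ lies in $[\sigma,(1+2\eta)\sigma)$, so there are at most $2\eta\sigma+1\le4\eta(\sigma-1)$ of them. For each of them, monotonicity gives

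$$q(y,u)\le\frac1{\sigma-1}\sum_{v<\sigma}q(y,v).$$

Consequently, the integrals in (13) sum over $u\ge t_1$ to at most

$$4\eta\int_Q\sum_{v<\sigma(y)}q(y,v)\,dy=4\eta\sum_{v\ge1}g_\ell(v)\le C\eta\,\ell^{-2}.$$

Use $h_\ell(u)\le1$ for $u<t_1$, and substitute in (5). ∎

### B. Case II: $\beta=2\alpha$

Here no delay is needed. Integrating (8) gives

$$\int_{D(y,s)\le\ell}\rho(y,s)^2\,dy\le C\ell^2\sum_ie_i(s).$$

Since $\beta=2\alpha\le2$, Jensen's inequality gives $h_\ell(s)\le C\big(\ell^2\sum_ie_i(s)\big)^\alpha$. Since $p=1$, Proposition 5 gives $\sum_{s<t}\sum_ie_i(s)\le CM(t)\log t$ for large $t$. By Hölder's inequality,

$$\sum_{s<t}h_\ell(s)\le Ct^{1-\alpha}\big(\ell^2M(t)\log t\big)^\alpha. \tag{14}$$

## V. Main Results on the Number and Sizes of Cities

### A. Balanced Growth

For $\beta>2\alpha$, the scale $m(t)$ is of order $t^\theta$ when $\alpha<1$, where

$$\theta=\frac{1-\alpha}{1-\alpha+\beta/2}.$$

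When $\alpha=1$, it is of order $(\log t)^{2/\beta}$. Put $n(t)=t/m(t)$.

**Theorem 1.** *Let $\beta>2\alpha$. The following hold almost surely.*

1. *For large $t$, $\ c\,m(t)\le M(t)\le C\,m(t)$.*
2. *Both $D(y,t)$ and $\Delta(y,t)$ are typically of order $m(t)^{-1/2}$. The population $N(y,t)$ is typically of order $n(t)$, and $I(y,t)$ is typically of order $t^\alpha m(t)^\kappa$.*
3. *For every $\varepsilon>0$ there is a deterministic $\delta>0$ such that, for large $t$, all but $\varepsilon M(t)$ cities have populations in $[\delta n(t),n(t)/\delta]$.*
4. *$N_{\max}(t)/t\to0$.*

*Proof:* The lower bound in part 1 is Proposition 2. For the upper bound, take $\eta=1/2$ in (12) and add the remote cities. For some constant $C_1$,

$$M(t)\le C_1\ell^{-2}+C\ell^\beta M(t)^\alpha H(t)+2t_1 .$$

This holds simultaneously for all small dyadic $\ell$, and $M(t)\to\infty$. We may therefore choose $\ell$ with $M(t)/16<C_1\ell^{-2}\le M(t)/4$. For large $t$, we obtain $M\le CM^{\alpha-\beta/2}H$, that is, $M^{1+\kappa}\le CH$.

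Parts 2–4 are proved in Appendix B. ∎

### B. Unbalanced Growth

**Theorem 2.** *Let $\beta<2\alpha$ and $k=\lfloor\beta(1-\alpha)/(2\alpha-\beta)\rfloor+1$. The following hold almost surely.*

1. *All but finitely many cities have population at most $k$ forever. The set $\mathcal G$ of cities whose populations tend to infinity is finite and nonempty.*
2. *For each $i\in\mathcal G$, both $N_i(t)/t$ and $|S_i(t)|$ converge to a limit $X_i>0$, and $\sum_{i\in\mathcal G}X_i=1$.*
3. *The number of cities satisfies*
$$\frac{M(t)}{H(t)}\longrightarrow\frac1{c_0}\int_Q\min_{i\in\mathcal G}\frac{\|y-x_i\|^\beta}{X_i^\alpha}\,dy\in(0,\infty).$$
4. *The spheres of the cities outside $\mathcal G$ have total area $O(t^{1-p})$. The quantities $N(y,t)$, $\Delta(y,t)$, $I(y,t)$, and $D(y,t)$ are typically of orders $t$, $1$, $t^\alpha$, and $H(t)^{-1/2}$, respectively.*

*Proof:* See Appendix C. ∎

### C. The Critical Line and the Case $\alpha=1$

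**Theorem 3.** *Let $\beta=2\alpha$. Almost surely, for large $t$,*

$$cH(t)\le M(t)\le Ct^{1-\alpha}(\log t)^\alpha .$$

*Proof:* The lower bound is Proposition 2. For the upper bound, substitute (14) in (6). Choose $\ell$ so that the first term of (6) lies between $M(t)/8$ and $M(t)/2$. Then $\ell^2M(t)\le C$, and the bound follows. ∎

**Corollary 1.** *Let $\alpha=1$. Almost surely, $M(t)/(\log t)^{\min\{1,2/\beta\}}$ is eventually bounded away from zero and infinity. For $\beta>2$, all the ranked population shares tend to zero. For $\beta<2$, they converge to a sequence with sum 1 and only finitely many nonzero terms.*

*Proof:* Apply Theorems 1–3 with $H(t)\sim\log t$. ∎

Thus the ranked shares can converge to a strictly positive sequence, as in the Chinese restaurant process, only if $\beta=2$.

## VI. Comparison with the Predictions

### A. Balanced Regime

For $\alpha<1$ and $\beta>2\alpha$, we have $\alpha+\theta\kappa=1-\theta$. Theorem 1 therefore gives $t^\theta$ cities, distance $t^{-\theta/2}$, and population and influence $t^{1-\theta}$. These are the exponents in equations (5)–(7) of [1]. For example, their simulated parameters $\alpha=0.2$, $\beta=4.8$ give $\theta=1/4$.

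The three qualitative predictions also hold. Part 3 says that most cities have comparable sizes, and part 2 says that a typical point is governed by a nearby city. For the third prediction, fix $\eta\in(0,1)$. By Proposition 2 and part 1, at least $c\eta M(t)$ cities are founded between times $(1-\eta)t$ and $t$, for large $t$. Part 3, with $\varepsilon$ much smaller than $\eta$, shows that most of these new cities have already reached the typical order of size.

### B. Unbalanced Regime

For $\beta<2\alpha$, Theorem 2 confirms the qualitative scenario of [1]. A typical point is governed by a distant giant, the cities near it are small, and late cities hardly grow.

When $\alpha<1$, two exponents in equation (9) of [1] need correction. The typical influence is of order $t^\alpha$, rather than $t^{1-o(1)}$. The distance to the nearest city is of order $t^{-(1-\alpha)/2}$, rather than $t^{-o(1)}$. The latter prediction is correct for the distance to the governing city.

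## VII. Conclusion

We have proved that the Aldous–Huang model has balanced growth for $\beta>2\alpha$ and unbalanced growth for $\beta<2\alpha$. For all $0<\alpha\le1$ and $\beta>0$, the results give

$$\frac{\log M(t)}{\log t}\longrightarrow\frac{1-\alpha}{\max\{1,\ 1-\alpha+\beta/2\}}\qquad\text{almost surely.}$$

They also determine the order of $M(t)$, except on the line $\beta=2\alpha<2$, where a factor $(\log t)^\alpha$ separates our bounds. We have not determined the population shares on the critical line, including the point $\alpha=1$, $\beta=2$. Whether $M(t)/m(t)$ converges in the balanced regime also remains open.

## Appendix A: Proof of Proposition 4

We select a city whose competitors cannot be much larger than itself, in the manner of Ekeland's variational principle [9]. We omit $t$ from the notation and assume $\rho=\rho(y)>0$. Put

$$d_i=\|x_i-y\|,\qquad R_i=\tfrac12\rho N_i^\gamma .$$

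The definition of $\rho$ gives $R_i\le d_i/2$ for every $i$. Choose $j$ to minimize $d_j-R_j$. Comparison with the nearest city gives $d_j/2\le d_j-R_j\le D(y)$. Hence $d_j\le2D(y)$ and $R_j\le D(y)$.

Let $U=Q\cap\mathcal B(x_j,R_j/2)$. Since $x_j\in Q$ and $R_j\le\sqrt2$, we have $|U|\ge cR_j^2$. Suppose that city $i$ governs a point $z\in U$. Then

$$\frac{\|z-x_i\|}{R_i}\le\frac{\|z-x_j\|}{R_j}\le\frac12,$$

so $\|x_i-x_j\|\le(R_i+R_j)/2$. By the choice of $j$,

$$R_i-R_j\le d_i-d_j\le\|x_i-x_j\|\le\tfrac12(R_i+R_j).$$

Thus $R_i\le3R_j$. It follows that $N_i^p\le9N_j^p$ and $d_i\le d_j+2R_j\le4D(y)$.

The spheres of the cities with these two properties cover $U$. Using $1-q\ge c$, we conclude that

$$\sum_{i:\ d_i\le4D(y)}e_i\ge\frac{c\,|U|}{9N_j^p}\ge\frac{cR_j^2}{N_j^p}\ge c\rho^2 .\qquad∎$$

## Appendix B: Proof of Parts 2–4 of Theorem 1

Write $m=m(t)$, $n=n(t)$, and $r=m^{-1/2}n^{-\gamma}$. Direct calculation, together with (3) and part 1, gives

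$$r^{-\beta}=t^\alpha m^\kappa,\qquad r^2t=n^{1-p},\qquad r^2W(t)\le C\quad\text{for large }t. \tag{B.1}$$

**Part 2.** The assertion about $D$ is Proposition 3. By (2) and (B.1), $|\{\rho\le r/L\}|\le C/L^2$.

Next apply (10) with $s=\lfloor t/2\rfloor$ and $\ell=Lm^{-1/2}$. Its right side is at most $CL^\beta r^\beta$. By Markov's inequality,

$$|\{y:\rho(y,t)>L^2r\}|\le CL^{-\beta}+|\{y:D(y,s)>Lm^{-1/2}\}| .$$

Since $m(s)$ and $m(t)$ are comparable, Proposition 3 controls the last term. Hence $\rho$ is typically of order $r$, and $I$ is typically of order $r^{-\beta}$.

For the governing city, $N(y,t)^\gamma=\Delta/\rho\ge D/\rho$. This gives the required lower bounds on $N(y,t)$ and $\Delta$. For the upper bounds, covering by discs as in (2) gives

$$|\{y:\rho\le Lr,\ N(y,t)\ge L'n\}|\le\pi L^2r^2\sum_{i:\,N_i\ge L'n}N_i^p\le\pi L^2r^2t\,(L'n)^{p-1}=\pi L^2(L')^{p-1}.$$

For fixed $L$, this tends to zero as $L'\to\infty$. Thus $N(y,t)$ is typically of order $n$, and $\Delta=\rho N(y,t)^\gamma$ is typically of order $rn^\gamma=m^{-1/2}$.

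**Part 3.** At most $\delta m\le C\delta M(t)$ cities have population above $n/\delta$. It remains to prove the lower bound on populations.

Fix $\lambda\in(1,1/p)$ and a small $\zeta>0$. Choose a dyadic $\ell$ with $\zeta/m\le\ell^2<4\zeta/m$. Taking $\eta=\zeta^\lambda$ in (12) and using part 1, we obtain

$$\limsup_{t\to\infty}\frac{M_\ell(t)}{m}\le C\big(\zeta^{\lambda-1}+\zeta^{\beta/2-\alpha\lambda}\big). \tag{B.2}$$

Both exponents are positive.

Put $R_j=\zeta rN_j(t)^\gamma$. Call city $i$ *free* if $\|x_i-x_j\|>\max\{\ell,R_j\}$ for every other city $j$ present at time $t$. We count the cities that are not free.

- A city with another city within distance $\ell$ is either crowded, or remote and within $\ell$ of a crowded city. A disc of radius $\ell$ contains at most 9 remote cities. This accounts for at most $10M_\ell(t)$ cities.
- The remaining non-free cities are more than $\ell$ apart, and each lies in a disc $\mathcal B(x_j,R_j)$ with $R_j>\ell$. Such a disc contains at most $9R_j^2/\ell^2$ of them. By (B.1), their total number is at most $9\zeta^2r^2W/\ell^2\le C\zeta m$.

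We also discard the cities with $J_i(t)>2/\zeta$. By Proposition 5, there are at most $\zeta M(t)$ of them. Finally, we discard the cities founded after time $(1-\zeta)t$. Since $f$ is nonincreasing and $M/F\to1$, there are at most $(\zeta+o(1))M(t)$ of these. By (B.2), we can choose $\zeta$ deterministically so that fewer than $\varepsilon M(t)/2$ cities are non-free or discarded, for large $t$.

Let $i$ be any other city, and suppose that $N_i(t)\le n$. Then $\zeta rN_i(t)^\gamma\le\zeta m^{-1/2}\le\ell$. Let $u<t$ be a time at which city $i$ exists, and let

$$z\in Q\cap\mathcal B\big(x_i,\tfrac12\zeta rN_i(u)^\gamma\big).$$

For every other city $j$ present at time $u$, freeness gives $\|z-x_j\|\ge\|x_i-x_j\|/2>R_j/2$. Therefore,

$$\frac{\|z-x_j\|}{N_j(u)^\gamma}>\frac{\zeta r}2\ge\frac{\|z-x_i\|}{N_i(u)^\gamma}.$$

Thus city $i$ governs all such $z$, and $e_i(u)\ge c\zeta^2r^2$. There are at least $\zeta t$ such times $u$. By (11) and (B.1),

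$$c\zeta^3n^{1-p}\le CN_i(t)^{1-p}+2/\zeta .$$

Since $n\to\infty$, we get $N_i(t)\ge c\zeta^{3/(1-p)}n$ for large $t$. This proves part 3.

**Part 4.** For every $i$, we have $|S_i(t)|\le\pi L^2/m+|\{\Delta>Lm^{-1/2}\}|$. Hence $\max_i|S_i(t)|\to0$ by part 2. Apply Proposition 1 with $x=3\log t$ to the arrivals at each city $i\le t$. The failure probabilities sum to at most $\sum_tt^{-2}$. Therefore, for large $t$,

$$N_{\max}(t)\le1+2\sum_{s<t}\max_i|S_i(s)|+3\log t=o(t).\qquad∎$$

## Appendix C: Proof of Theorem 2

Here $p>1$ and $\kappa=0$. By (9) and Proposition 2, $M(t)\le KH(t)=o(t)$.

### A. Almost All Cities Stay Small

This part parallels the degree bound for superlinear attachment in [5]. For a deterministic integer $K_0$, let $\Omega_{K_0}$ be the event that (9) holds with constant $K_0$. The union of these events has probability one.

Fix $b\ge2$ and $b\le s_1<\dots<s_k$. Consider the event that immigrant $b$ founds a city and that the first $k$ immigrants to join it are $s_1+1,\dots,s_k+1$. The population before each of these arrivals is at most $k$. By successive conditioning, the intersection of this event with $\Omega_{K_0}$ has probability at most

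$$K_0(b-1)^{-\alpha}\prod_{j=1}^kK_0(k/s_j)^p .$$

Summing over $s_1,\dots,s_k$ gives $O(b^{-\alpha-k(p-1)})$. The choice of $k$ ensures that $k(p-1)>1-\alpha$, so this is summable in $b$. By the Borel–Cantelli lemma, only finitely many cities ever exceed population $k$.

Consequently, $\mathcal G$ is finite, and the populations outside $\mathcal G$ have a common finite bound. Their total is at most $KM(t)=o(t)$, so $\mathcal G$ is nonempty. This proves part 1. By (9),

$$\sum_{i\notin\mathcal G}|S_i(t)|\le KM(t)t^{-p}\le Kt^{1-p}. \tag{C.1}$$

### B. Unbounded Cities Grow Linearly

Fix $i$. For each integer $j\ge1$, let $\chi_s$ indicate that immigrant $s+1$ joins city $i$ and that $j\le N_i(s)<2j$. By Proposition 1 with $x=j/2$, we have $T_\infty\le2\hat T_\infty+j/2$ for all large $j$.

If $i\in\mathcal G$, then $T_\infty=j$. Let $\tau_j$ be the first time at which $N_i=j$. By (9),

$$j/4\le\hat T_\infty\le K(2j)^p\sum_{s\ge\tau_j}s^{-p}\le Kj^p\tau_j^{1-p}.$$

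Hence $\tau_j\le Kj$ for large $j$, and

$$\liminf_{t\to\infty}N_i(t)/t>0\qquad(i\in\mathcal G). \tag{C.2}$$

### C. A Gradient Representation

Let $\chi_{i,s}$ indicate that immigrant $s+1$ joins city $i$. For every $i$, the martingale $\sum_ss^{1/4}(\chi_{i,s}-a_i(s))/(s+1)$ is bounded in $L^2$ and so converges. Summation by parts gives

$$\epsilon_i(t):=\sum_{s\ge t}\frac{\chi_{i,s}-a_i(s)}{s+1}=O(t^{-1/4}).$$

From now on we fix a realization, so that $\mathcal G$ and the positions are fixed. For $i\in\mathcal G$, put $v_i(t)=N_i(t)/t+\epsilon_i(t)$. For large $t$,

$$v_i(t+1)-v_i(t)=\frac{a_i(t)-N_i(t)/t}{t+1}. \tag{C.3}$$

By (C.2), $v(t)$ eventually stays in the interior of a compact box $V\subset(0,\infty)^{\mathcal G}$.

For $v\in(0,\infty)^{\mathcal G}$, let $A_i(v)$ be the area of the part of $Q$ where $i$ maximizes $v_i^\gamma/\|y-x_i\|$ over $\mathcal G$. Define

$$G(v)=\frac1\gamma\int_Q\log\max_{i\in\mathcal G}\frac{v_i^\gamma}{\|y-x_i\|}\,dy-\sum_{i\in\mathcal G}v_i .$$

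The positions are distinct, so ties have zero area. Differentiation under the integral gives

$$v_i\,\partial_iG(v)=A_i(v)-v_i .$$

The functions $A_i$ are Lipschitz on $V$. Indeed, put $\phi_{ij}(y)=\log(\|y-x_i\|/\|y-x_j\|)$. If $y$ passes from city $i$ to city $j$ when $v$ is replaced by $v'$, then $\phi_{ij}(y)$ lies between $\gamma\log(v_i/v_j)$ and $\gamma\log(v'_i/v'_j)$. On $Q$,

$$\|\nabla\phi_{ij}(y)\|=\frac{\|x_i-x_j\|}{\|y-x_i\|\,\|y-x_j\|}\ge\frac{\|x_i-x_j\|}2 .$$

The level sets of $\phi_{ij}$ are circles or lines, each of length at most 4 inside $Q$. By the coarea formula, the points that change city have area at most $K\|v-v'\|$. In particular, $\nabla G$ is Lipschitz on $V$.

Put $\mu=\min\{1/4,\alpha,p-1\}$. By (9) and (C.1), both $a_i(t)$ and $|S_i(t)|$ equal $A_i(v(t))+O(t^{-\mu})$. Thus (C.3) becomes

$$v_i(t+1)-v_i(t)=\frac{v_i(t)\,\partial_iG(v(t))+O(t^{-\mu})}{t+1}. \tag{C.4}$$

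### D. Convergence of the Shares

We use three published results.

- Consider the algebra generated by globally subanalytic functions and logarithms of positive globally subanalytic functions. If a member of this algebra is integrable in $y$ for every value of the remaining variables, then its integral over $y$ also belongs to the algebra [10, Theorem 1.3].
- The structure $\mathbb R_{\mathrm{an},\exp}$ is o-minimal [11]. It defines all functions in that algebra and all real powers.
- Let $\Gamma>0$ be a $C^1$ function on a bounded open set, definable in an o-minimal structure. There are $\varepsilon_0>0$ and a positive, increasing, definable $C^1$ function $\psi$ on $(0,\varepsilon_0)$ such that $\psi'(\Gamma)\|\nabla\Gamma\|\ge1$ wherever $\Gamma<\varepsilon_0$ [12, Theorem 1].

We may take $\psi$ concave. By o-minimality, $\psi'$ is monotone near zero, and if it is nondecreasing there, a linear function can replace $\psi$.

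In the variables $w_i=v_i^\gamma$, the integrand in $G$ is the logarithm of a positive semialgebraic function of $(w,y)$, apart from the points $y=x_i$. The first two results therefore show that $G$ is definable in $\mathbb R_{\mathrm{an},\exp}$.

We now follow the finite-length argument used for descent methods and stochastic gradient algorithms [13], [14]. Put $\nu_t=\|\nabla G(v(t))\|$. By (C.4) and the Lipschitz continuity of $\nabla G$, for large $t$,

$$\|v(t+1)-v(t)\|\le\frac{K(\nu_t+t^{-\mu})}t,\qquad G(v(t+1))-G(v(t))\ge\frac{\nu_t^2/K-Kt^{-2\mu}}t .$$

Choose a constant $B$ large enough. Then $G(v(t))-Bt^{-2\mu}$ eventually increases by at least $(\nu_t+t^{-\mu})^2/(Kt)$ at each step. This sequence is bounded, so it has a limit $G_*$. Define

$$\Gamma(v,z)=G_*-G(v)+Bz^2,\qquad \Gamma_t=\Gamma(v(t),t^{-\mu}).$$

For large $t$, the numbers $\Gamma_t$ are positive and decrease to zero, and $\|\nabla\Gamma(v(t),t^{-\mu})\|\le K(\nu_t+t^{-\mu})$. Apply the third result on the part of $\operatorname{int}V\times(-1,1)$ where $\Gamma>0$. By concavity of $\psi$,

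$$\psi(\Gamma_t)-\psi(\Gamma_{t+1})\ge\psi'(\Gamma_t)(\Gamma_t-\Gamma_{t+1})\ge\frac{\nu_t+t^{-\mu}}{Kt}\ge\frac{\|v(t+1)-v(t)\|}K .$$

The left side is summable. Hence $v(t)$ converges to some $X\in V$, and $N_i(t)/t\to X_i>0$. Since $\sum_t1/t$ diverges, (C.4) forces $A_i(X)=X_i$. Thus $|S_i(t)|\to X_i$ and $\sum_{i\in\mathcal G}X_i=1$. This proves part 2.

### E. Number of Cities and Typical Values

By (9), $t^\gamma\rho(y,t)$ is bounded uniformly in $y$ and $t$. By (C.1) and part 2, it converges in measure on $Q$ to $\min_{i\in\mathcal G}\|y-x_i\|X_i^{-\gamma}$. Since $q=\rho^\beta/(c_0+\rho^\beta)$, bounded convergence gives

$$t^\alpha f(t)\longrightarrow\frac1{c_0}\int_Q\min_{i\in\mathcal G}\frac{\|y-x_i\|^\beta}{X_i^\alpha}\,dy .$$

Summing and using $M/F\to1$ proves part 3. The same convergence in measure, with (C.1) and part 2, gives the orders of $I$, $\Delta$, and $N(y,t)$. The order of $D$ follows from Proposition 3. This proves part 4. ∎
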